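# Linear Models for Solvable Group Actions on the Manifolds $\#_n\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which groups of signed permutation matrices lift to groups of diffeomorphisms of $M_n=\#_n\mathbb{CP}^2$? We answer this question, for all $n$, for every solvable group with no minimal normal subgroup $(\mathbb Z/2)^2$ or $(\mathbb Z/2)^4$. This class contains all 2-groups, nilpotent groups and supersolvable groups. Such a group lifts if and only if it is the homological action of an equivariant connected sum of linear actions on $S^4$ and $\mathbb{CP}^2$. Consequently every 2-group acting on $M_n$ embeds in $SO(5)$ or $PU(3)\rtimes\mathbb Z/2$, and a diagonal group lifts exactly when its rank is at most three. The proof attaches to each subgroup a tree built from its fixed instantons, and assembles these trees using index theory and character theory.

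## 1. Introduction

The isometry group $O(H_{M_n})$ of the intersection form of $M_n$ is the group of signed permutations of the hyperplane classes $e_1,\dots,e_n$. A subgroup is *realizable* if it lifts isomorphically to $\mathrm{Diff}^+(M_n)$, and the homological Nielsen realization problem asks which subgroups are realizable. Pesikoff [Pe] proved that almost none are, and realized many particular subgroups by equivariant connected sums. Are there any others? This is the homological part of a question of Hambleton–Lee [HL], who asked which finite groups act on $M_n$ and how closely their actions resemble connected sums.

A *linear action* is the action of a finite subgroup of $SO(5)$ on $S^4$, or of $PU(3)\rtimes\mathbb Z/2$ on $\mathbb{CP}^2$, where $\mathbb Z/2$ acts by conjugation. Suppose that a stabilizer $G_x$ preserves up to sign an orthogonal complex structure $J$ on the tangent space at $x$, and that $J$ induces the negative orientation. Then copies of $\mathbb{CP}^2$ can be attached equivariantly along the orbit of $x$. This adds $\mathrm{Ind}_{G_x}^G\epsilon$ to $H_2$, where $\epsilon$ is the character of $G_x$ on $\pm J$. A *linear model* is obtained from a linear action by repeating this operation.

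**Theorem 1.1 (Main Theorem).** *Let a finite solvable group $G$ act smoothly, effectively and preserving orientation on a closed, simply connected, positive definite 4-manifold $X$ with $b_2(X)=n$. Assume one of the following.*

1. *$G$ has no minimal normal subgroup isomorphic to $(\mathbb Z/2)^2$ or $(\mathbb Z/2)^4$.*
2. *$G$ fixes a point of $X$, or preserves up to sign a class of square one.*

*Then there is a linear model of $G$ on $M_n$ and an equivariant isometry $H_2(M_n;\mathbb Z)\cong H_2(X;\mathbb Z)$.*

Condition (1) depends only on the abstract group. It holds for every group with a normal 2-complement, in particular for all nilpotent and supersolvable groups. It also holds for all solvable groups of order prime to 15.

**Corollary 1.2.**

1. *A solvable subgroup of $O(H_{M_n})$ that satisfies (1), or preserves some $\pm e_i$, is realizable if and only if it is conjugate to the homological action of a linear model.*
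2. *Every group as in Theorem 1.1 embeds in $SO(5)$ or $PU(3)\rtimes\mathbb Z/2$. In particular, every finite subgroup of $\mathrm{Diff}^+(M_n)$, solvable or not, has 2-rank at most 4.*
3. *A group of diagonal matrices in $O(H_{M_n})$ is realizable if and only if its rank is at most 3.*

For diagonal groups, [Pe] proves realizability in rank at most 2. It excludes rank at least 4 when $n$ is odd, and rank above $8+\log_2n$ in general. Part (3) settles all remaining cases.

**Remark.** We do not settle nonsolvable groups, or solvable actions for which both (1) and (2) fail.

**Outline of the Paper.** Section 2 constructs the trees. Section 3 reduces Theorem 1.1 to finding a suitable linear action on $S^4$, and proves case (2). The main difficulty is to find this action when $G$ fixes neither a point nor a class, so that there is no tangent space to start from. Section 4 does this for nilpotent groups, and Section 5 for the remaining groups.

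**Related work.** Hambleton–Lee [HL] treated homologically trivial actions. Hambleton–Tanase [HT] obtained linear models, with matching fixed point data, for cyclic groups of odd order. Baraglia [Ba] recently gave a Seiberg–Witten proof for prime order, allowing involutions that negate no $e_i$, and determined the weights of equivariant line bundles. Our labels extend these weights over the space of connections. The groups that act when $n=0$ or $1$ were found by Mecchia–Zimmermann [MZ], Chen–Kwasik–Schultz [CKS] and Wilczyński [Wi].

Using Donaldson's moduli space equivariantly goes back to Furuta [Fu], Braam–Matić [BM] and [HL]. Unlike [HL, HT], we perturb each fixed locus separately and need no equivariant general position. Proposition 2.4 adapts an argument of Fintushel–Stern [FS], and Lemma 4.3 is a version of Borel's formula [Bo]. The passage from virtual to genuine characters is in the spirit of the theory of Heilbronn characters [FM].

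## 2. Trees of fixed instantons

The goal of this section is Theorem 2.2. By Donaldson's theorem, $H^2(X)\cong H_2(X)$ has an orthonormal basis $e_1,\dots,e_n$. Let $G_i$ be the stabilizer of $\pm e_i$, with sign character $\epsilon_i$.

An index $i$ is a *node* of $H\le G$ if $H\le G_i$. The node is *holomorphic* if $\epsilon_i|_H=1$, and *antiholomorphic* otherwise. Call $H$ *anchored* if it has a node or fixes a point of $X$. We identify representations with their characters.

### 2.1. The moduli space

Fix an invariant metric. Let $\mathcal B^*$ be the space of gauge classes of irreducible $SU(2)$ connections of charge one, and let $\mathcal M$ be the self-dual moduli space. We use the following facts; see [Do], [FU] and [DK, Chapters 4 and 5]. All these structures are natural under isometries, and hence $G$-equivariant.

* $\mathcal M\cap\mathcal B^*$ is the zero set of a Fredholm section of index 5 with trivial determinant line. Also $H^1(\mathcal B^*;\mathbb Z)=0$.
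* Outside a compact set, $\mathcal M$ is regular and is a collar $X\times(0,1)$. We regard $X$ as a subset of $\mathcal B^*$.
* There is one reducible point for each $i$. Its punctured neighborhood in $\mathcal B^*$ retracts to an infinite complex projective space $\mathbb P_i$. Near it, $\mathcal M=\kappa^{-1}(0)/S^1$ for a map $\kappa:H^1\to H^2$ of complex vector spaces with $\dim H^1-\dim H^2=3$.
* There is a homomorphism $\mu:H_2(X)\to H^2(\mathcal B^*;\mathbb Z)$. The class $\mu(e_i)$ restricts to $e_i$ on $X$, to a generator on $\mathbb P_i$, and to zero on $\mathbb P_j$ for $j\ne i$.

Let $L_i$ be the line bundle with Chern class $\mu(e_i)$. If $Y$ is connected and $H^1(Y;\mathbb Z)=0$, then $\mathrm{Map}(Y,S^1)/S^1$ is a real vector space, so it has no higher cohomology over a finite group. This has two consequences.

First, an extension $\tilde G_i$ of $G_i$ by the scalars $S^1$ acts on $L_i$, linearly or antilinearly according to $\epsilon_i$. For $H\le G_i$, a *label* is an isomorphism class of such actions of the preimage $\tilde H$ on a single complex line.

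Second, suppose such a $Y\subset\mathcal B^*$ is $H$-invariant and $L_i|_Y$ is trivial. Then $L_i|_Y\cong Y\times\lambda$ for a unique label $\lambda=\lambda_i(Y)$. This applies to fixed points of $H$, whose labels are locally constant, and to $\mathbb P_j$ for any other node $j$.

We identify $L_i|_{\mathbb P_i}$ with the tautological bundle. Then $W_i=H^1-H^2$ is a three-dimensional virtual representation of $\tilde G_i$. If $H^+=H\cap\ker\epsilon_i$, then $W_i|_H$ is genuine if and only if $W_i|_{H^+}$ is. For a label $\lambda$ of $H$, let $m_\lambda$ be the multiplicity of $\lambda|_{H^+}$ in $W_i|_{H^+}$.

When $m=m_\lambda>0$, choose a projective subspace $P_i^\lambda$ in the component of $\mathbb P_i^H$ with label $\lambda$. It is a $\mathbb{CP}^{m-1}$ at a holomorphic node and an $\mathbb{RP}^{m-1}$ at an antiholomorphic one.

Let $t$ be a component of $(\mathcal B^*)^H$. Its *ends* are the spaces $P_i^\lambda$ and the components of $X^H$ that lie in it. Ends of the second kind are its *leaves*. We call $t$ a *type* of $H$ if it has an end.

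The equivariant index of the section along $t$ is a virtual representation $\tau_t$ of $H$. Put $d(t)=\dim\tau_t^H$, so that all ends have dimension $d(t)-1$. An *arc* is a type with $d=1$.

Let $\mathcal T_H$ be the bipartite graph on the nodes and types of $H$, with an edge from $i$ to $t$ for each end $P_i^\lambda\subset t$. It is nonempty exactly when $H$ is anchored.

For a node $i$, define a mod 2 class $x_i$ on $t$. At a holomorphic node it is $c_1(L_i)$. At an antiholomorphic node it is $w_1$ of the invariant real part of $L_i\otimes\lambda_i(t)^{-1}$. It generates the cohomology of any end at $i$, and vanishes on ends at other nodes.

**Lemma 2.1.** *The ends of a type $t$ together bound a compact manifold in $t$. An arc has an even number of ends, and every other type has a leaf. The graph $\mathcal T_H$ is a forest, and $\lambda_i$ is constant on each component of $\mathcal T_H-i$.*

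*Proof.* On $t$, the section takes values in the invariant subbundle and has index $d(t)$. Near a reducible, modify $\kappa$ on the relevant isotypic part so that it is linear of maximal rank near the origin, as in [Do]. The zero set there becomes a cone on $P_i^\lambda$, or is empty if $m_\lambda\le0$. Truncate the cones and the collar. What remains is compact, and a generic perturbation makes it a manifold. No equivariance is needed, since $H$ acts trivially on $t$.

Different ends at $i$ have different labels, so they lie in different types. A positive-dimensional end at $i$ is detected by a power of $x_i$, which must therefore be nonzero on some leaf.

Finally, $\lambda_i$ equals $\lambda_i(\mathbb P_j)$ on all types adjacent to a node $j\neq i$. So it is constant on components of $\mathcal T_H-i$. Since it distinguishes the edges at $i$, no cycle passes through $i$. ∎

### 2.2. The tree theorem

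**Theorem 2.2.** *Let $H\le G$.*

* (a) *If $H$ is anchored, $\mathcal T_H$ is a tree. Each arc has exactly two ends, and each other type has exactly one leaf.*
* (b) *At each node, $W_i|_H$ is genuine and $H$ acts effectively on $P_i:=\mathbb P(W_i)\cong\mathbb{CP}^2$.*
* (c) *Cyclic groups are anchored. A two-dimensional leaf is a connected sum of $S^2$ with one $\mathbb{RP}^2$ for each end $P_i^\lambda\cong\mathbb{RP}^2$ of its type. The corresponding $x_i$ form an orthonormal basis of its first cohomology mod 2. If $|H|>2$, the leaf is a sphere.*

It follows that the ends at $i$ are the components of $P_i^H$, and that $\tau_t=\mathbb R\oplus T_y$ for any point $y$ of an end, with tangent space taken in $X$ or $P_i$. For $K\le H$, a type $t$ of $H$ lies in a type $t|_K$ of $K$. We say that $t$ lies *over* $t|_K$.

The next lemma uses the theorem only for $K$ and $H$, so it is available during the induction.

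**Lemma 2.3.** *If $d(t|_K)=d(t)$, then $t$ and $t|_K$ have the same ends. In particular, every node adjacent to $t|_K$ is a node of $H$.*

*Proof.* Arcs have exactly two ends. Otherwise the two types share their leaf $F$. If $i$ is adjacent to $t|_K$, then the top power of the class $x_i$ of $t|_K$ is nonzero on $F$. Lemma 2.1 applied to $t$ then forces an end of $t$ at $i$. ∎

*Proof of Theorem 2.2.* The tree $\mathcal T_1$ is a star, so assume $H\neq1$ and induct on $|H|$. Leaves have dimension at most 2. By Lemma 2.1, no end at a node is a $\mathbb{CP}^{m-1}$ with $m\ge3$, which will give effectiveness in (b).

Give a point weight 1 and a connected manifold of positive dimension weight 2, and extend the weight $w$ additively. Let $w_i$ be the total weight of the ends at $i$. At a holomorphic node, this is the sum of the positive $m_\lambda$.

Counting vertices and edges with Lemma 2.1 shows that $\mathcal T_H$ has at most $\frac12\big(w(X^H)-\sum_i(w_i-2)\big)$ components. So for anchored $H$, part (a) follows from
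$$w(X^H)-2\le\sum_i(w_i-2),\tag{1}$$
and (1) must then be an equality.

*Step 1: cyclic groups and $(\mathbb Z/2)^2$.* Suppose $H$ has $a$ holomorphic and $b$ antiholomorphic nodes. At a holomorphic node $\tilde H$ is abelian; for $(\mathbb Z/2)^2$ this is because $\dim W_i$ is odd. Hence $w_i\ge3$ there.

Let $H$ have prime order $p$. A generator has Lefschetz number $2+a-b$ and equivariant signature $a-b$, so it has a fixed point. By [Ed, Proposition 2.4], the mod $p$ Betti numbers of $X^H$ satisfy $\beta_0+\beta_2=a+2$ and $\beta_1=b$. An antiholomorphic node has the single end $\mathbb{RP}^2$. Thus (1) holds.

By Lemma 2.1, the classes $x_i$ of the antiholomorphic nodes adjacent to a type are orthonormal on its leaf. Since $\beta_1=b$, they form a basis. This gives the statements about surfaces in (c), because a surface fixed by a group of order greater than 2 is orientable.

If $H$ is cyclic of composite order, then $w(X^H)=\chi(X^H)=2+a-b$. So $H$ is anchored. At an antiholomorphic node, $H$ acts on $P_i$ by induction and has a fixed point there. This gives (1).

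If $H\cong(\mathbb Z/2)^2$, then $X^H$ consists of points and circles. The localization theorem gives $w(X^H)\le2+a+b$. At an antiholomorphic node, $P_i^H$ is a point and a circle. This gives (1).

In all three cases, equality in (1) forces $w_i=3$ at holomorphic nodes, which is (b).

*Step 2: part (a) for other anchored groups.* Choose $K\lhd H$ of prime index with $|K|>2$, and let $\mathcal S$ be the subtree of $\mathcal T_K$ fixed by $H$. For an edge $e$ of $\mathcal S$, let $w_e$ be the weight of the ends of $H$ at its node whose labels restrict to the label of $e$. For a type $t\in\mathcal S$, let $w_t$ be the weight of the $H$-fixed part of its leaves. Since $\mathcal S$ is a tree, (1) follows by summing the inequalities
$$w_t+\sum_{e\ni t}(2-w_e)\le2.\tag{2}$$

If $t$ is an arc, each of its ends contributes at most 1.

Otherwise the ends of $t$ are circles or spheres, and $w_t\le2$. We have $w_e\ge2$, except that $w_e=0$ is possible at a node $i$ where $H$ is antiholomorphic. Suppose this happens, and that $H$ also fixes a point of the leaf or a second node adjacent to $t$. That point or node has an $H$-label $\lambda$ at $i$, which restricts to the label of $e$. Since $\mathcal T_{H^+}$ is connected, $\lambda|_{H^+}$ is the label of an edge. So $m_\lambda>0$, contradicting $w_e=0$. This proves (2).

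Now consider equality at a holomorphic node. For each invariant label $\lambda$ of $K$, the positive multiplicities of its extensions to $H$ sum to $m_\lambda$. The sum of all their multiplicities is also $m_\lambda$. Hence no label of $H$ has negative multiplicity.

*Step 3: part (b).* We may assume that $i$ is holomorphic, and we write $W=W_i$. By Step 2 and Frobenius reciprocity, $W$ is genuine on any subgroup whose irreducible projective representations are monomial. This includes supersolvable subgroups.

Choose $B\lhd H$ maximal with $\tilde B$ abelian. Then $W$ is also genuine on each $\langle g,B\rangle$. By Clifford theory, it suffices to show that each $\tilde B$-isotypic part $W^\lambda$ is a genuine representation of the stabilizer of $\lambda$. If $m_\lambda\le1$, its values all have modulus $m_\lambda$, so it is zero or a linear character. There remain the cases $m_\lambda=2$ and $B=1$.

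Suppose $m_\lambda=2$. Then $\tilde B$ is central in $\tilde H$, and $\lambda$ determines a type of $B$ whose leaf $F$ is a surface. If $|W^\lambda(g)|=2$, then $g$ fixes $F$ pointwise by Lemma 2.1. The pointwise stabilizer of $F$ in $H$ is cyclic and normal, so it equals $B$. Hence every nilpotent subgroup of $H/B$ embeds in $PU(2)$ via $W^\lambda$.

If $H\ne B$, a minimal normal subgroup of $H/B$ is noncyclic by maximality. It is therefore a self-centralizing $(\mathbb Z/2)^2$, so $H/B$ is $A_4$ or $S_4$. Now $|W^\lambda(g)|$ is determined by the order of $g$ in $H/B$, and agrees with the value for the standard projective representation. So $W^\lambda$ has norm one and is genuine.

Suppose $B=1$. A minimal normal subgroup $A$ has $\tilde A$ nonabelian, so $A\cong(\mathbb Z/3)^2$ and $W|_A$ is irreducible. Abelian subgroups embed in $PU(3)$, so $A$ is self-centralizing and $H/A\le SL_2(\mathbb F_3)$. We show that $|W|^2$ has mean 1 on each coset $gA$, so that $W$ has norm one.

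This holds if $\langle g,A\rangle$ is supersolvable. Otherwise $g$ has order 4, and it suffices to show that its eigenvalues are distinct. If they are not, the line of $P_i$ fixed by $g^2$ belongs to a type $t$ of $\langle g^2\rangle$ whose ends are all fixed by $g$, by Lemma 2.3. For $1\neq y\in A$, the group $\langle y,g^2\rangle\cong S_3$ has an isolated fixed point on that line. The other end of its arc lies in another end of $t$, so it is fixed by $\langle y,g\rangle\supset A$. But $\mathcal T_A$ is the single vertex $i$, a contradiction. ∎

### 2.3. Orientations and self-intersections

Let $D$ be the elliptic complex $\Omega^0\to\Omega^1\to\Omega^2_-$. Its index on $X$ or $P_i$ is the trivial representation. By [AS], a fixed point of $g\ne1$ with oriented rotation angles $\alpha,\beta$, and a fixed surface with normal angle $\theta$, contribute
$$c(y)=\tfrac12\left(1+\cot\tfrac\alpha2\cot\tfrac\beta2\right),\qquad c(F)=\tfrac12\left(\chi(F)-\csc^2\tfrac\theta2\;F\cdot F\right).$$
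After twisting by a line bundle with weight $\lambda$ on $F$, the contribution is $\lambda(c(F)+\sqrt{-1}\,b)$. Here $b$ is real, and it vanishes if $\theta=\pi$ or if the bundle has degree zero on $F$.

**Proposition 2.4.**

* (a) *For a type of $\langle g\rangle\ne1$ with leaves $F$ and other ends $P$, we have $\sum c(F)+\sum(1-c(P))=1$.*
* (b) *A two-dimensional leaf satisfies $F\cdot F=\sum P\cdot P$. If it is a sphere, then $[F]=\sum\pm e_i$, summed over the adjacent nodes.*
* (c) *If both ends of an arc are leaves, or both are at nodes, their tangent representations are isomorphic by an orientation-reversing map.*

*Proof.* Let $i$ be a holomorphic node of $\langle g\rangle$. We first show that the equivariant index of $D\otimes L_i$ on $X$ vanishes.

The $SO(3)$ bundle $L_i\oplus\mathbb R$ has $p_1=1$. Its moduli space is compact with exactly one reducible [FS]. The local model there is given by $D\otimes L_i$, of virtual dimension zero. As $c_1(L_i)\cdot e_i$ is odd, there is a universal $U(2)$ bundle, which we normalize by $c_2/e_i=0$. Its first Chern class gives an invariant class on the space of connections that restricts to a generator on the link.

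So labels are defined for this moduli space, and the argument of Lemma 2.1 applies, with no leaves. A label of positive multiplicity would give a type with a single end, which is impossible. Hence the index is zero.

Suppose for the moment that the last assertion of (b) is known, or that $g^2=1$. For each edge label $\lambda$ at $i$, let $c_\lambda$ be the sum of $c(F)$ over all components $F$ of $X^g$ with $\lambda_i(F)=\lambda$. The indices of $D$ and $D\otimes L_i$ give
$$\sum c_\lambda=1,\qquad\sum\lambda(\tilde g)\,(c_\lambda+\sqrt{-1}\,b_\lambda)=0,$$
where $b_\lambda=0$ unless $m_\lambda=2$. These three real equations determine the $c_\lambda$. They also hold on $P_i$, so $c_\lambda=c(P_i^\lambda)$.

The same equality holds at an antiholomorphic node, which has only one edge, so that both sides are 1. Now partition the components of $X^g$ according to the branch at the given type in which they lie. This gives (a).

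For an involution, (a) and Theorem 2.2(c) give $F\cdot F=\sum P\cdot P$. If $F$ is a sphere, then $\sum_j(F\cdot e_j)^2$ is the number of adjacent nodes. Each adjacent node has $F\cdot e_j$ odd, which proves (b).

For $g$ of odd prime order, the noninvariant part of the index bundle is complex. The cobordism of Lemma 2.1 is then orientable, and (b) follows by evaluating $\mu(e_j)$ on its boundary. By Lemma 2.3, (b) and hence (a) now hold in general.

For (c), let $U$ be the common unoriented tangent representation. If $\Lambda^+U\cong\Lambda^-U$, its two half-spin representations differ by a real character. Then $U$ has an invariant line, and hence an orientation-reversing automorphism. Otherwise some $g$ has $\cot\frac\alpha2\cot\frac\beta2$ finite and nonzero. By (a), this number has opposite signs at the two ends. ∎

### 2.4. Passing to a larger subgroup

We say that a group *flips* an invariant arc if it exchanges its two ends.

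**Lemma 2.5.** *Let $K\lhd H$, with $K$ anchored.*

* (a) *If $H$ has no node, it fixes exactly one vertex of $\mathcal T_K$, and this vertex is a type.*
* (b) *If $H$ flips an arc of $K$, it is not anchored. If it fixes both ends, it has a unique type over that arc.*
* (c) *Let $t$ be an $H$-invariant type whose leaf $F$ has dimension 1 or 2. Suppose $F$ is a circle or a sphere, or that $[H:K]=2$. Then $H$ has a type over $t$ if and only if $F^H\neq\emptyset$.*
* (d) *If $F$ is a circle or a sphere, identify it with the unit sphere $S(E)$ of a representation of $H$. Every type $t'$ over $t$ has $\tau_{t'}^K\cong E$. If $F^H$ is nonempty and connected, there is exactly one such type. If $F^H$ is two points, these types are the arcs of a path joining them.*

*Proof.* The fixed set of $H$ in $\mathcal T_K$ is a nonempty subtree, which gives (a) and (b).

A type over $t$ with $d\geq2$ has its leaf in $F$. Suppose an arc over $t$ has an end in an end $P\subset P_i$ of $t$. Then $P^H$ has a second component. This is a point with the same tangent representation along $P$ if $P$ is a circle or a sphere, and a circle if $P=\mathbb{RP}^2$. Continuing through the finite tree, we reach a leaf in $F$. This proves (c) and (d). ∎

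## 3. Building linear models

A *maximal stabilizer* is a maximal element among the groups $G_i$. A *root* is a faithful representation $T:G\to SO(5)$ with the following properties.

* **(R1)** Every subgroup $K$ with $T^K\ne0$ has a type $t$ with $\tau_t\cong T|_K$.
* **(R2)** Every maximal stabilizer $H$ has an $N_G(H)$-invariant type $t_H$ with $\tau_{t_H}\cong T|_H$.

**Proposition 3.1.** *If $G$ has a node or a root, the conclusion of Theorem 1.1 holds.*

*Proof.* Start with $P_{i_0}$ if $G$ has a node $i_0$, and with $S(T)$ otherwise. For each remaining index $i$, put $H=G_i$ and choose, equivariantly, a path from $i$ in $\mathcal T_H$:

* If $H$ is not maximal, take a shortest path to a node with larger stabilizer.
* If $H$ is maximal, take the path to $i_0$ or to $t_H$.

Let $t$ be the first type on this path. The *parent* of $P_i$ is $P_j$, where $j$ is the next node, or $S(T)$ if the path stops at $t$. Passing to a parent either enlarges the stabilizer or shortens the path. So the parent relation is a tree.

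Suppose the parent is $P_j$. By Lemma 2.3, the pointwise stabilizer of the end of $t$ in $P_j$ has $i$ as a node, so it equals $H$. Attach a point of the end of $t$ in $P_i$ to a generic point of its end in $P_j$. An orientation-reversing isomorphism of tangent representations exists by Proposition 2.4(c) if $t$ is an arc, and by reflecting a fixed direction otherwise.

Positive-dimensional ends leave room to choose all attaching orbits disjoint. An isolated end determines its arc and the node at the other end, so it receives at most one summand. It is not also used to attach $P_j$, since that would make $P_i$ the parent of $P_j$.

Suppose the parent is $S(T)$, and let $K$ be the pointwise stabilizer of $T^H$. The type of $K$ given by (R1) restricts to a type of $H$ with the same $d$. The latter has an adjacent node, so $K=H$ by Lemma 2.3 and maximality. We may therefore attach at generic points of $S(T^H)$.

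If $t_H$ is an arc, then $S(T^H)=\{\pm v\}$. These two points have opposite oriented tangent representations, so they accommodate the at most two adjacent nodes. The group $N_G(H)/H$ acts freely on those nodes and on $\{\pm v\}$, so the assignment is equivariant.

The result is a linear model with homology $\bigoplus\mathrm{Ind}_{G_i}^G\epsilon_i$, summed over orbits of indices. ∎

If $G$ fixes $x\in X$, then $\mathbb R\oplus T_xX$ is a root, using the types that contain $x$. This proves case (2) of Theorem 1.1.

*Proof of Corollary 1.2, assuming Theorem 1.1.* Every isometry of $H_2(M_n)$ is induced by a diffeomorphism, so realizability is a conjugacy invariant (see [Pe]). This gives (1). Part (2) holds because $G$ acts effectively on the first piece of the model.

A realizable diagonal group $H$ acts effectively on $P_1$, so it has rank at most 3. Ranks at most 2 are realized in [Pe]. For rank 3 we use the $\mathbb{CP}^2$-trees of that paper.

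For each nontrivial character $\epsilon$ of $H$, let $P_\epsilon$ be $\mathbb{CP}^2$ with $\ker\epsilon$ acting by sign changes and one further element acting by conjugation. It has one fixed point for each $1\neq z\in\ker\epsilon$. The tangent representation there is the sum of the four characters with value $-1$ at $z$. So $P_\epsilon$ and $P_{\epsilon'}$ can be joined at the points indexed by the nontrivial element of $\ker\epsilon\cap\ker\epsilon'$.

The distinct characters among the $\epsilon_i$ span the dual of $H$, which we identify with $\mathbb F_8$. Up to a linear automorphism, a spanning set of nonzero elements is either $\{1,\alpha,\dots,\alpha^k\}$ with $\alpha$ primitive, or four elements of which any three are independent. So the characters can be ordered with any three consecutive ones independent.

Join the $P_\epsilon$ in a chain in this order. Each has a fixed point left over, where we attach a chain of the remaining copies of $P_\epsilon$. ∎

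**Remark.** The condition on $J$ in the definition of a linear model matters. For example, the permutation group $S_5$ is not realizable on $M_5$, although it appears among the polytope examples of [Pe]. The model for its subgroup $S_4$ would start from the standard $S_4\subset PU(3)$ and attach four summands at points with stabilizer $S_3$. At such a point, every invariant orthogonal complex structure induces the positive orientation.

## 4. Roots for nilpotent groups

A *section* assigns to each anchored $H\le G$ a type $t_H$, compatibly with restriction and conjugation. Given a section, put $\nu(H)=d(t_H)$ if $H$ is anchored, and $\nu(H)=0$ otherwise. The goal of this section is the following theorem.

**Theorem 4.1.** *Suppose $G$ is not anchored. Assume that $G$ is nilpotent, or that it flips an arc of a central involution $z$. Then $G$ has a section, and a representation $T$ with $T|_H\cong\tau_{t_H}$ for anchored $H$ and $T^H=0$ for all other $H$. In particular, $T$ is a root. If $G$ is nilpotent, the section is unique.*

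### 4.1. Three lemmas

**Lemma 4.2.** *For any section, $T(g):=\tau_{t_{\langle g\rangle}}(g)$ is the character of a virtual real representation of $G$.*

*Proof.* For $Y=X$ or $P_i$, let $I(Y)$ be the equivariant index of $D\otimes(\mathbb R\oplus TY)$. Let $\tau_i$ be the representation of the first type on the path from $i$ to $t_{G_i}$. We claim that
$$T=I(X)-\sum_{\text{orbits}}\mathrm{Ind}_{G_i}^G\big(I(P_i)-\tau_i\big).$$
At $g=1$ this holds because $I(Y)-5$ is linear in $\chi(Y)-2$ and the signature.

Let $g\neq1$, and write $c'$ for the local contributions to $I(\cdot)(g)$. On a type $t$, a point contributes $\tau_t(g)c(y)$. A surface contributes $\frac12\tau_t(g)\chi(F)$ plus a multiple of $F\cdot F$ that depends only on the normal angle. So Theorem 2.2(c) and Proposition 2.4 give
$$\sum c'(F)+\sum\big(\tau_t(g)-c'(P)\big)=\tau_t(g).$$

Sum over all types, and direct the edges of $\mathcal T_{\langle g\rangle}$ toward $t_{\langle g\rangle}$. Every other vertex has exactly one outgoing edge. The terms for edges leaving types cancel against the right side, leaving only $T(g)$ there. By compatibility of labels, the edge leaving a node $i$ contributes $\tau_i(g)$. This proves the claim. ∎

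**Lemma 4.3.** *Fix a section. Suppose $\Gamma$ is not anchored and $\Gamma/K\cong(\mathbb Z/p)^2$. Let $K_j$ be the $p+1$ intermediate subgroups. Then $\nu(K)=\sum_j\nu(K_j)$.*

*Proof.* We may assume $K$ is anchored. If $t_K$ is an arc, then $\Gamma$ flips it and exactly one $K_j$ does not. If its leaf is a circle or a 2-sphere $S(E)$, then $E^\Gamma=0$ and $\nu(K_j)=\dim E^{K_j}$ by Lemma 2.5. In both cases the formula follows.

Otherwise the leaf $Y$ is $X$ or a nonorientable surface. The group $\bar\Gamma=\Gamma/K$ acts on $Y$ effectively and with no fixed point. It permutes an orthonormal basis $y_i$ of the middle cohomology mod 2, fixing no basis element. The Euler characteristic forces $p=2$. Let $n_j$ be the number of basis elements fixed by $K_j$.

Consider the mod 2 Borel spectral sequence. Each $y_i$ lifts to the equivariant cohomology of its stabilizer, as a Stiefel–Whitney class of $L_i\otimes\lambda_i(t_{\Gamma\cap G_i})^{-1}$ or of its real part. By transfer, the middle row consists of permanent cycles. The differential from the top row to the middle row is detected on the stabilizers of the $y_i$. It vanishes there, because $y_i^2$ lifts the top class.

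So the only differential is multiplication by a polynomial of degree $\nu(K)$, which is nonzero since there is no fixed point. For large $k$,
$$\dim H^k_{\bar\Gamma}(Y)=\nu(K)+\sum_jn_j/2.$$
By localization to the singular set, this also equals $\sum_j\beta(Y^{K_j}/\Gamma)$, where $\beta$ is the total mod 2 Betti number. It remains to show that $\beta(Y^{K_j}/\Gamma)=\nu(K_j)+n_j/2$.

If $Y^{K_j}=\emptyset$, the spectral sequence for $K_j/K$ does not degenerate, so $n_j=0$. Also $\nu(K_j)=0$ by Lemma 2.5(c).

Otherwise that spectral sequence degenerates, and $\beta(Y^{K_j})=2+n_j$. The involution $\Gamma/K_j$ acts freely on $Y^{K_j}$. If $t_{K_j}$ is an arc, no component is invariant. If not, the only invariant component is the leaf $Z$ of $t_{K_j}$. For a free involution on a circle or connected surface, the quotient has total Betti number $\frac12\beta(Z)+\dim Z$. In either case we get $\frac12(2+n_j)+\nu(K_j)-1$, as required. ∎

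Suppose $G$ flips an arc $s$ of an index-two subgroup $N$. Write $\tau_s=\mathbb R\oplus U$, and let $\mathrm{sgn}$ be the character with kernel $N$. Call an element or subgroup *outer* if it does not lie in $N$. By Proposition 2.4(c), conjugation by each $g\in G$ on $N\subset SO(U)$ is induced by an isometry $\phi_g$ of $U$ with determinant $\mathrm{sgn}(g)$.

**Lemma 4.4.** *If $g$ is outer and $t$ is a type of $\langle g\rangle$ over $s|_{\langle g^2\rangle}$, then $(\tau_t(g)+1)^2=U(g^2)$.*

*Proof.* If $g$ had no eigenvalue $-1$ on $\tau_t$, it would fix the ends of $s$ by Lemma 2.3. So its eigenvalues are $1,-1,-1,e^{\pm\sqrt{-1}\theta}$, and both sides equal $4\cos^2\theta$. ∎

### 4.2. Proving Theorem 4.1

*Step 1: the section.* Let $G$ be nilpotent. For anchored $H$, the normalizer $\Gamma=N_G(H)$ is strictly larger. By downward induction, define $t_H=t_\Gamma|_H$ if $\Gamma$ is anchored. Otherwise let $t_H$ be the unique $\Gamma$-invariant type. Any section must be given by this rule.

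We check by downward induction that $t_K|_H=t_H$ for anchored $K>H$. We may assume that $H$ is normal of prime index in $K$, and that $\Gamma$ is not anchored. Choose $Z/H$ central of prime order in $\Gamma/H$. If $KZ$ is anchored, then $t_K|_H=t_Z|_H$, which is $\Gamma$-invariant. If not, then $t_K|_H$ and $t_H$ are both $KZ$-invariant, so they agree by Lemma 2.5(a).

Now let $G$ flip an arc of a central involution $z$. Let $N$ be the stabilizer of its ends, and let $s$ be the arc of $N$ over it. Put $t_H=s|_H$ for $H\le N$. For outer anchored $H$, the group $H\langle z\rangle$ is not anchored, and we let $t_H$ be its unique invariant type in $\mathcal T_H$. Compatibility again follows from Lemma 2.5(a).

In both cases, Lemma 4.2 gives a virtual representation $T$ with $T|_H=\tau_{t_H}$ for anchored $H$.

*Step 2: a norm estimate.* Suppose $G$ flips the arc $s=t_N$, where $[G:N]=2$, and put $V=T-\mathrm{sgn}$. Irreducible constituents induced from $N$ have nonnegative multiplicity. For each $G$-invariant irreducible complex character $\sigma$ of $N$, let $a_\sigma,b_\sigma$ be the multiplicities in $V$ of its two extensions. Then $a_\sigma+b_\sigma\ge0$. Orthogonality and Lemma 4.4 give
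$$\sum_\sigma(a_\sigma-b_\sigma)^2=\frac1{|N|}\sum_{g\notin N}U(g^2)\le4.$$
So $V$ is genuine, unless the following holds.

> $(*)$ Every outer element is an involution. On outer elements $V=2\hat\sigma$, for a real linear character $\hat\sigma$ whose restriction $\sigma$ to $N$ does not occur in $U$.

*Step 3: nilpotent groups.* By induction, $\dim T^H=\nu(H)$ for all proper subgroups. The group $G$ is not cyclic, so it has a quotient $G/K\cong(\mathbb Z/p)^2$. Lemma 4.3 gives
$$p\dim T^G=\sum_j\dim T^{K_j}-\dim T^K=0.$$
Hence each nontrivial real linear character $\rho$ has multiplicity $\nu(\ker\rho)\geq0$ in $T$.

An irreducible real representation of a nilpotent group has dimension one or even dimension. So some index-two subgroup $N$ has $\nu(N)\in\{1,3\}$.

If all elements outside $N$ are involutions, then every irreducible character is real linear or induced from $N$. In this case $T$ is genuine. Otherwise take $g\notin N$ with $g^2\neq1$. If $\nu(N)=3$, Lemma 2.5(c) gives a fixed point of $g$ on the leaf of $t_N$. This point is fixed by $G$, which is impossible. So $\nu(N)=1$, and $T$ is genuine by Step 2.

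*Step 4: the remaining groups with a central involution.* Assume $G$ is not nilpotent, and suppose $(*)$ holds. Then $N$ is abelian, is inverted by outer elements, and is not a 2-group. So it lies in a maximal torus of $SO(U)$.

Inversion of this torus is induced by an orientation-preserving isometry. Comparing with $\phi_g$ shows that $U$ has an orientation-reversing automorphism. Hence $N$ acts on one of its two planes by a nontrivial real character $\rho$. The kernel $C$ of $\rho$ has order at least 3, and the leaf of $t_C$ is a sphere $F$.

The group $N/C$ acts on $F$ by a half-turn, and outer elements reverse its orientation. So one outer coset of $C$ acts as a reflection. By Lemma 2.5(d), $T=1$ on this coset, so $\sigma|_C=1$. Lemma 4.3 applied to $\langle g,z\rangle$ gives $T(g)\neq T(gz)$ for outer $g$, so $\sigma\ne1$. Therefore $\sigma=\rho$, contradicting $(*)$.

Thus $T=\mathrm{sgn}\oplus V$ is genuine, and outer subgroups containing $z$ fix no vector. Let $K$ be any other outer subgroup. Apply Lemma 4.3 to $K\langle z\rangle/(K\cap N)$. Over the three intermediate subgroups, $\nu$ and the dimension of the fixed space in $T$ have the same sum. Since $\nu(H)\le\dim T^H$ for all $H$, we get $\nu(K)=\dim T^K$. ∎

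## 5. Roots for solvable groups

This section completes the proof of Theorem 1.1. By Sections 3 and 4, we may assume that $G$ satisfies condition (1), is not anchored, is not nilpotent, and flips no arc of a central involution. We must construct a root.

Every normal nilpotent subgroup $Q$ has a $G$-invariant section and a $G$-invariant representation $T_Q$ with the properties in Theorem 4.1. If $Q$ is not anchored, this follows from uniqueness. If $Q$ is anchored, restrict its $G$-invariant type.

### 5.1. Reduction to two cases

**Lemma 5.1.** *Elements of odd order centralize the largest normal 2-subgroup $Q$ of $G$.*

*Proof.* Assume $Q\neq1$. A minimal normal subgroup of $G$ inside $Q$ embeds in $SO(5)$, so it has rank at most 4. If it had rank 3, the solvable group $G$ would permute its seven nontrivial characters transitively. They cannot all occur in $T_Q$. So by (1), it is generated by a central involution $z$.

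The invariant type of $z$ is not an arc, so the eigenspaces of $z$ in $T_Q$ have dimensions 3 and 2. Let $K\subset SO(3)$ be the kernel of the action of $Q$ on the second. Then $K\lhd G$ and $Q/K\subset O(2)$.

Among cyclic and dihedral 2-groups, only $(\mathbb Z/2)^2$ has a nontrivial automorphism of odd order. Conjugation cannot induce one on $K$, by (1), nor on $Q/K$, since $z$ is fixed. An automorphism of odd order that is trivial on $K$ and $Q/K$ is trivial. ∎

The Fitting subgroup of $G$ contains its centralizer, and $G$ is not a 2-group. So $G$ has a minimal normal subgroup $A_0$ that is a $p$-group with $p$ odd. It is anchored, since $\chi(X)\equiv2\pmod p$ if it has no node. Its $G$-invariant type has $d=1$ or $3$.

Suppose $d=3$. Let $F$ be the leaf, which is a sphere, and let $C$ be its pointwise stabilizer. Then $G/C\subset O(3)$ has no fixed point on $F$. Its rotation subgroup is not tetrahedral or octahedral, because the preimage of the normal $(\mathbb Z/2)^2$ would be nilpotent and would contradict Lemma 5.1.

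So either $G/C=\{\pm1\}$, which we call the *antipodal case*, or there is an invariant axis with a nontrivial group of rotations about it. In the second situation, the preimage of those rotations has a $G$-invariant arc by Lemma 2.5(d).

Outside the antipodal case, therefore, $G$ flips an arc $s$ of an index-two subgroup $N\supset A_0$. We keep the notation $U$ and $\phi_g$ from Section 4. We have $-1\notin N\subset SO(U)$, as it would be a central involution with a flipped arc.

**Lemma 5.2.** *An outer anchored subgroup $H$ has a type over $s|_{H\cap N}$, and $U^{H\cap N}\ne0$. If $H$ is a maximal stabilizer, the type can be chosen $N_G(H)$-invariant.*

*Proof.* First, $G$ fixes a point of $s\subset\mathcal B^*$. Otherwise the argument of Lemma 2.1, applied on $s/G$, would give a compact 1-manifold with one boundary point.

Put $K=H\cap N$. By Lemma 2.5(b), $s|_K$ is not an arc, so $U^K\ne0$. If $H$ fixes a point of its leaf, we have the required type. If not, $H$ has a node $i$ adjacent to $s|_K$. The label $\lambda_i(s|_K)$ extends to $H$, by evaluation at a $G$-fixed point of $s$. So $H/K$ acts on its multiplicity space in $W_i$ by a linear or antilinear involution, which has an invariant line. This gives the required type.

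If $H$ is a maximal stabilizer and $N_G(H)\neq H$, then $N_G(H)$ has no node. Its invariant type in $\mathcal T_H$ lies over $s|_K$ by Lemma 2.5(a). ∎

Split $U=U_1\oplus U_2$ into $A_0$-invariant planes. They are not isomorphic, since otherwise every isometry normalizing $A_0$ would preserve orientation. Let $G'$ be the subgroup of elements $g$ for which $\phi_g$ preserves each plane. Put
$$A=N\cap\big(SO(U_1)\times SO(U_2)\big),\qquad C_k=\ker\big(A\to SO(U_k)\big).$$
Since $U^N=0$, also $U^A=0$.

Suppose $G'\ne N$. For outer $g\in G'$, the map $\phi_g$ rotates one plane and reflects the other. Hence $[A:C_1C_2]\le2$, and we may assume $|C_1|\geq3$. Whenever $|C_k|\ge3$, the leaf of $s|_{C_k}$ is a sphere $F_k$, with pointwise stabilizer $C_k$ by Lemma 2.3. By Lemma 2.5(d),
$$F_k\cong S(\mathrm{sgn}\oplus V_k)$$
for a representation $V_k$ of $G'$ that extends $U_k$. We call the two points on the axis $\mathrm{sgn}$ the *poles*.

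Two cases remain.

* **Case I.** Either $G'=N$, or both $C_1$ and $C_2$ have order at least 3.
* **Case II.** Either $G=G'$ and $|C_2|\le2$, or we are in the antipodal case.

We will often use the following observation. In a subgroup of $SO(5)$ with a fixed vector, at most one involution has trace $-3$, and all others have trace 1. In particular, two distinct involutions with the same trace both have trace 1.

### 5.2. Case I

If $G'=N$, put $V_k=U_k$. Define $V=V_1\oplus V_2$ if $G=G'$, and $V=\mathrm{Ind}_{G'}^GV_1$ otherwise. Then $V|_N\cong U$ and $\det V=\mathrm{sgn}$. We show that $T=\mathrm{sgn}\oplus V$ is a root. For subgroups of $N$, the restrictions of $s$ satisfy (R1) and (R2).

**Lemma 5.3.** *Let $C_1\le K\le G'$ be outer, and suppose $K$ fixes a point of $F_1$. Then $K$ has an $N_{G'}(K)$-invariant type $t$ over $s|_{C_1}$ with $\tau_t\cong T|_K$. The same holds for $F_2$.*

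*Proof.* By Lemma 2.5(d), every type over $s|_{C_1}$ has $\tau_t=\mathrm{sgn}\oplus V_1\oplus R_t$ for a plane $R_t$. We need $R_t\cong V_2$. They agree on $C_1$, and elements that reverse the orientation of $F_1$ act as reflections on both. Let $K^+$ be the subgroup preserving that orientation. If $K^+=C_1$, the type is unique and we are done.

Otherwise $K^+/C_1$ is generated by a half-turn $h$, and the types form a path between its two fixed points on $F_1$. Crossing a node $i$ of this path multiplies both $R_t$ and $\lambda_i(t)$, restricted to $K^+$, by $\mathrm{sgn}$.

Let $I$ be the set of nodes adjacent to $s|_{C_1}$, with signs chosen so that $[F_1]=\sum_Ie_i$. We form a $K^+$-equivariant line bundle $\Lambda\cong\bigotimes_IL_i$ on $X$:

* For $i$ on the path, use the factor $L_i\otimes\lambda_i(t)^{-1}$.
* For a pair $\{i,hi\}$, use the tensor induction of $L_i\otimes\lambda_i(s|_{C_1})^{-1}$ from $C_1$.

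Let $\mathcal O(F_1)$ be the equivariant line bundle with an invariant section vanishing transversely on $F_1$. Then $\mathcal O(F_1)\otimes\Lambda^{-1}$ is trivial, so it is given by a character of $K^+$. Evaluating at an endpoint of the path shows that this character is $R_t$.

We now evaluate it on $F_2$. A point of $F_1\cap F_2$, or a node adjacent to both $s|_{C_1}$ and $s|_{C_2}$, must be an end of $s$. Otherwise a node at an end of $s$ would separate it from $s|_{C_1C_2}$. That node is holomorphic for $C_1C_2$, so its labels would differ on $C_1$ or on $C_2$, which is impossible.

Hence, for $i\in I$ not at an end of $s$, the bundle $L_i|_{F_2}$ is trivial. Its $C_1$-label is $\lambda_i(s|_{C_1})$, because the path from $s|_{C_1C_2}$ to a pole of $F_2$ avoids $i$. Such pairs contribute trivially. A node on the path contributes $\lambda_i(F_2)\lambda_i(t)^{-1}\in\{1,\mathrm{sgn}\}$.

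If the ends of $s$ are leaves, then $\mathcal O(F_1)|_{F_2}$ has an invariant section with simple zeros exactly at the two poles. If they are at nodes $i,hi$, then $\mathcal O(F_1)|_{F_2}$ is equivariantly trivial. In that case $L_i\otimes\lambda_i(s|_{C_1})^{-1}$ has degree $\pm1$ on $F_2$ and trivial weight at the pole on the far side of $s$. So its tensor induction has such a section.

An equivariant line bundle with such a section is isomorphic to $F_2\times V_2$, since the projection $F_2\to V_2$ has the same zeros. We conclude that, as real representations of $K^+$,
$$R_t\cong V_2\otimes\mathrm{sgn}^{\,m(t)},\qquad m(t)=\#\{i\text{ on the path}:\lambda_i(t)\ne\lambda_i(F_2)\}.$$

If $N_{G'}(K)$ fixes the path, choose $t$ with $m(t)$ even. This is possible because crossing a node changes the parity, and $m=0$ if there are no nodes.

If $N_{G'}(K)$ reverses the path, it has no fixed point on $F_1$. It is then not anchored, by Lemmas 5.2 and 2.5(c). So the middle vertex is an arc $t$, and $m(t)$ is even by symmetry. ∎

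*Outer subgroups $H\le G'$.* If $T^H\neq0$, then $H$ fixes a point of some $F_k$. Restricting the type of $HC_k$ from Lemma 5.3 gives an $N_{G'}(H)$-invariant type with the right representation. This proves (R1).

Conversely, let $H$ be anchored. We claim that $T^H\neq0$. If $H\cap A\ne1$, then $H\cap A$ lies in some $C_k$, and $H$ fixes a point of $F_k$, by Lemmas 5.2 and 2.5(c).

If $H\cap A=1$ and $T^H=0$, then $H=\langle g,h\rangle\cong(\mathbb Z/2)^2$, with $g=-1$ on $V_1$ and $h=-1$ on $V_2$. The element $g$ reverses the path of $\langle h,C_1\rangle$, so it flips the arc given by Lemma 5.3. Since $T(h)=-3$, this arc restricts to an arc of $\langle h\rangle$. So $H$ is not anchored, which proves the claim.

This gives (R2), unless $N_G(H)\not\le G'$. In that event $H\cap A=1$, and $H$ is generated by two outer involutions that $N_G(H)$ exchanges. They have trace 1 both in $T$ and on the invariant type from Lemma 5.2. So (R2) holds here too.

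*Outer subgroups $H\not\le G'$.* Here $A$ has odd order, since $-1\notin A$ and the planes are exchanged. The group $G/A$ embeds in the dihedral group of order 8. Every outer $x\notin G'$ has order 4, and $x^2$ reflects both planes.

If $H$ is anchored or $T^H\neq0$, then $H\cap A$ lies in some $C_k$ and is normalized by such an $x$. So $H\cap A=1$, and $H$ is $\langle x\rangle$ or dihedral of order 8.

Suppose $H$ is anchored, and take a type from Lemma 5.2. It agrees with $T$ on $H\cap N$. It has trace $-1=T(x)$ at $x$ by Lemma 4.4. In the dihedral case, the two outer involutions are conjugate, so they have trace 1 on this type. They also have trace 1 in $T$, since $H\cap G'$ is anchored and so fixes a vector. This gives (R1) and (R2) for $H$.

Finally, suppose $H$ is dihedral with $T^H\ne0$ but is not anchored. Its subgroups $\langle x\rangle$, $H\cap N$ and $H\cap G'$ are anchored. In the section of $H$ from Theorem 4.1, the two outer involutions have trace 1, so $\nu(H\cap G')=2$. Lemma 4.3 then gives $3=\nu(\langle x^2\rangle)\ge4$, a contradiction. This completes Case I.

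### 5.3. Case II

Outside the antipodal case, write $C=C_1$ and $F=F_1$. In either case $C\lhd G$ is the pointwise stabilizer of $F\cong S(E)$, we have $|C|\ge3$, and $G/C$ is a 2-group. We also have:

> $(\dagger)$ An anchored subgroup that meets $C$ nontrivially fixes a point of $F$.

If there is a flipped arc $s$, this follows from Lemmas 5.2 and 2.5(c). In the antipodal case, a counterexample would have a node adjacent to the type of $F$. By Lemma 2.3, that would be a node of $G$.

**The representation.** Let $G^+$ be the subgroup preserving the orientation of $F$. It centralizes $C$, so it is nilpotent, and therefore has index two. By Lemma 2.5(d), $T_{G^+}=E\oplus R$ for a complex character $R$ that is faithful on $C$. Each $g\notin G^+$ inverts $R$, so $R(g^2)=\pm1$.

We claim that $R(g^2)=1$. If $1\neq g^2\in C$, then $g$ fixes a point of $F$ by $(\dagger)$. It reflects both the tangent and normal planes there, which forces $g^2=1$. If $g^2\notin C$ and $R(g^2)=-1$, then $t_{\langle g^2\rangle}$ is an arc with the same ends as $t_{\langle g^2,C\rangle}$. The element $g$ exchanges the two fixed points of $g^2$ on $F$, so it flips this arc. This contradicts Theorem 2.2(c).

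Hence $R$ extends to a homomorphism $G\to O(2)$, with elements outside $G^+$ acting as reflections. We show that $T=E\oplus R$ is a root.

**Subgroups fixing a point of $F$.** Let $K\supset C$ be such a subgroup. By Lemma 2.5, it has a unique type $t_K$ over $t_{K\cap G^+}$. This type is $N_G(K)$-invariant, and $\tau_{t_K}\cong T|_K$. Restricting from $KC$ proves (R1) and (R2) for every subgroup $K$ that fixes a point of $F$. When $s$ is defined, uniqueness gives $t_N=s$.

Any other subgroup $H$ that is anchored or has $T^H\ne0$ meets $C$ trivially. If $H\le G^+$, we use the section of $G^+$. Otherwise $N_G(H)\cap C$ is both centralized and inverted by an element of $H$, so $N_G(H)$ is a 2-group. It therefore suffices to prove the following.

**Proposition 5.4.** *Let $S$ be a Sylow 2-subgroup of $G$. If $S$ is not anchored, its representation $T_S$ from Theorem 4.1 is $T|_S$. If $S$ is anchored, it has a type $t$ with $\tau_t\cong T|_S$.*

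The proof needs one more lemma. Let $g\in G$ act antipodally on $F$, so that $g^2=1$. By $(\dagger)$, $g$ fixes no index in the set $I$ of nodes adjacent to the type of $F$. Hence $\lambda_j(F)$ is defined at each node $j$ of $\langle g\rangle$.

**Lemma 5.5.** *A type $t$ of $\langle g\rangle$ is an arc if and only if $\pi(t)=\#\{j:\lambda_j(t)\ne\lambda_j(F)\}$ is even.*

*Proof.* An antiholomorphic node has only one label and one edge. Crossing a holomorphic node changes both $d(t)$ and the parity of $\pi(t)$. So we may assume that $t$ contains a point $y\in X^g$.

Let $u$ generate $H^1(B\langle g\rangle;\mathbb F_2)$. In $H^2_{\langle g\rangle}(X;\mathbb F_2)$ we have, for some $a\in\mathbb F_2$,
$$w_2(TX)=\sum_{\text{nodes}}w_2\big(L_j\otimes\lambda_j(t)^{-1}\big)+\sum_{\text{free pairs}}\mathrm{tr}(e_j)+au^2,$$
where $\mathrm{tr}$ is the transfer. Restricting to $y$ shows that $a=0$ exactly when $y$ is isolated.

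Now evaluate on $F/g=\mathbb{RP}^2$. The tangent and normal bundles both have $w_1=u$. Their classes $w_2$ evaluate to $1$ and $\frac12F\cdot F=\frac12|I|$. So the left side is $\frac12|I|$. The right side is $\pi(t)+\frac12|I|+a$. Hence $a\equiv\pi(t)\pmod 2$. ∎

*Proof of Proposition 5.4.* Suppose first that $S$ is not anchored. By uniqueness, its section agrees with that of $G^+$ on $S^+=S\cap G^+$. When $s$ is defined, it also agrees with $s$ on $S\cap N$. So $T_S=T$ on these subgroups. Every other $x\in S$ acts on $F$ in one of three ways.

* *$x$ is antipodal.* Its centralizer in $S$ is not anchored: it equals $S$ if $|C|$ is odd, and we apply $(\dagger)$ if $|C|$ is even. This centralizer preserves $F$ and the type of $\langle x\rangle$ in the section, so it permutes the nodes counted by $\pi$ in orbits of even size. By Lemma 5.5, $T_S(x)=-3=T(x)$.
* *$x$ is the reflection exchanging the poles.* If $|C|$ is odd, $x$ is central in $S$. The type containing its fixed circle on $F$ is then the $S$-invariant one. If $C$ contains an involution $r$, apply Lemma 2.5(d) to $\langle r\rangle\lhd\langle x,r\rangle$. Either way $T_S(x)=1=T(x)$.
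* *$x$ is a rotary reflection with $x^2\notin C$.* By Lemma 5.2, $x^2$ generates $C_2\cong\mathbb Z/2$. By Lemma 4.4, $T_S(x)=-1=T(x)$.

Suppose now that $S$ is anchored. Then $|C|$ is odd by $(\dagger)$, so $S\cong G/C$. In the antipodal case, $S^+=1$. Otherwise $S\cap A=C_2\cong\mathbb Z/2$ by Lemma 5.2, and $S^+$ is $C_2$ or $(\mathbb Z/2)^2$.

In each case $R$ is trivial on $S^+$. For $(\mathbb Z/2)^2$, this is because it fixes a vector in $T$ but none in $E$. So every involution of $S^+$ has trace 1 in $T$.

Suppose $S$ contains an antipodal element $g$, so that $S=S^+\times\langle g\rangle$. We find a type of $S$ on which $g$ has trace $-3$. If $g$ is holomorphic at a node $j$ of $S$, take the type containing its isolated fixed point in $P_j$. Otherwise $S$ permutes the holomorphic nodes of $\langle g\rangle$ in orbits of even size, and any type of $S$ works by Lemma 5.5. A type exists by Lemma 5.2, or because $S=\langle g\rangle$. All other involutions of $S$ then have trace 1, both on this type and in $T$.

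Suppose $S$ contains no antipodal element. As it fixes no point of $F$, it is cyclic of order 4 or dihedral of order 8, and its elements of order 4 are rotary reflections. Take a type from Lemma 5.2. It agrees with $T$ on $S\cap N$, and on elements of order 4 by Lemma 4.4. In the dihedral case, the two remaining elements are conjugate involutions in $S^+$, so they have trace 1 on both. ∎

This completes Case II. By Proposition 3.1, Theorem 1.1 follows. ∎
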